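# An elementary proof of the distribution-uniform Komlós–Major–Tusnády theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waudby-Smith, Larsson and Ramdas characterized the families of laws over which the Komlós–Major–Tusnády (KMT) approximation holds uniformly, at the rates $O(\log n)$ and $o(n^{1/q})$. Their proof rests on two deep coupling inequalities of Sakhanenko. We prove both characterizations at full strength without assuming any strong approximation result. The deepest fact used is the Berry–Esseen theorem.

## 1. Introduction

Let $P$ be a law on $\mathbb R$ with mean zero and variance $\sigma^2\in(0,\infty)$, and let $X\sim P$. A *coupling* for $P$ consists of an i.i.d. sequence $X_i\sim P$ and an i.i.d. sequence $Y_i\sim N(0,\sigma^2)$ on one probability space. Write
$$\Lambda_k=\sum_{i\le k}(X_i-Y_i).$$
The *Sakhanenko parameter* of $P$ is
$$\lambda(P)=\sup\{\lambda>0:\ \lambda\,\mathbb E|X|^3e^{\lambda|X|}\le\sigma^2\},\qquad \sup\emptyset=0 .$$
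The following is the main result of Waudby-Smith, Larsson and Ramdas [12, Theorems 2.3 and 3.2].

**Theorem 1.** *Let $\mathcal P$ be a family of mean-zero laws whose standard deviations lie in $[\sigma_-,\sigma_+]\subset(0,\infty)$.*

*(a) There is a universal constant $c_*$ such that, if $\lambda(P)\ge\lambda>0$ for all $P\in\mathcal P$, then there are couplings with*
$$\lim_{m\to\infty}\ \sup_{P\in\mathcal P}\ \mathbb P\Big(\sup_{k\ge m}\frac{|\Lambda_k|}{\log k}>\frac{c_*}{\lambda}\Big)=0 .$$
*Conversely, if some couplings satisfy this with any finite constant in place of $c_*/\lambda$, then $\inf_{\mathcal P}\lambda(P)>0$.*

*(b) Let $q>2$. Then $|X|^q$ is uniformly integrable over $\mathcal P$ if and only if there are couplings with*
$$\lim_{m\to\infty}\ \sup_{P\in\mathcal P}\ \mathbb P\Big(\sup_{k\ge m}\frac{|\Lambda_k|}{k^{1/q}}>\varepsilon\Big)=0\qquad\text{for every }\varepsilon>0 .$$

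### Previous work

For a single law, these approximations are due to Komlós, Major and Tusnády [5] and Major [7]. Sakhanenko proved an exponential inequality [9] and a moment inequality [10] with explicit dependence on the law. The proof of Theorem 1 in [12] takes both as black boxes. It also uses uniform versions of Kronecker's lemma, the Khintchine–Kolmogorov theorem and the second Borel–Cantelli lemma.

The more accessible proofs of KMT-type bounds that I know do not reach Theorem 1. For partial sums, Chatterjee [2] and Krishnapur [6] treat the simple random walk. Bhattacharjee and Goldstein [1] treat finitely supported laws with $\mathbb EX^3=0$ and no atom at $0$. Ye and Austern [13] treat bounded laws, with computable constants and rate $(\log n)^2$.

### What is new

The contribution is the proof. We derive both sufficiency statements in Theorem 1 from one inequality, which we prove from scratch.

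**Theorem 2.** *There is a universal $c_0>0$ with the following property. Suppose that $\lambda>0$ and*
$$\mathbb EX^2e^{\lambda|X|}\le2\sigma^2. \tag{1}$$
*Then for each $n\ge2$ there is a coupling with*
$$\mathbb E\exp\Big(c_0\lambda\max_{k\le n}|\Lambda_k|\Big)\le n .$$

Up to constants, this is the i.i.d. case of the inequality in [9], with $n$ in place of the sharper bound $1+\lambda\sigma\sqrt n$.

The classical dyadic construction needs the conditional law of half a sum given the whole sum. This requires local limit expansions, and further arguments for laws that are neither smooth nor lattice. Here we draw the sample first and then shuffle it by fair swaps of pairs. Each Haar coefficient becomes a weighted sum of independent signs, whatever the law $P$. The only one-dimensional coupling needed is therefore for such sums.

Conditioning on the unordered sample appears in [1, 13]. A dyadic construction by fair swaps of pairs appears in the proof of Theorem 2.3 of [14], a preprint on fourth-moment Wasserstein bounds which I have seen only in part. I claim no priority for that device. Two ingredients, new to my knowledge, make it yield the optimal logarithmic rate under (1): a data-dependent clipping rule whose errors telescope, and a joint bound on the conditional variances at all scales.

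The argument also recovers the nonasymptotic exponential bound [12, Theorem 2.4]. The results of [12] for non-identically distributed variables (Theorem 3.3 and Corollary 3.4) are not needed and are not reproved. The constants are not optimized.

### Tools

The letters $c,C$, and the constants implicit in $O(\cdot)$, are universal and may change from line to line. We use Kolmogorov's maximal inequality and two other textbook facts.

* **Berry–Esseen** [4, §XVI.5]. If $W_i$ are independent and centered, with total variance $s^2>0$, then the distribution functions of $\sum W_i$ and $N(0,s^2)$ differ by at most $Cs^{-3}\sum\mathbb E|W_i|^3$.
* **Nets** [11, §4.2]. The unit sphere of $\mathbb R^d$ has a $\frac12$-net $\Theta$ of size at most $5^d$. Hence $\|\xi\|\le2\max_{\theta\in\Theta}\langle\theta,\xi\rangle$ for all $\xi\in\mathbb R^d$.

Since $e^u\le1+u+u^2$ on $[-1,1]$, Markov's inequality applied to $\exp(\sum W_i/b)$ gives the following for independent centered $W_i$:
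$$|W_i|\le b\ \text{ and }\ \sum\mathbb EW_i^2\le b^2y\quad\Longrightarrow\quad\mathbb P\Big(\sum W_i>2by\Big)\le e^{-y}. \tag{2}$$

Write $[x]_t=\max(-t,\min(x,t))$ for $x$ clipped at $t\in[0,\infty]$. We have $\mathbb E[X]_t=\mathbb E([X]_t-X)$ and $\sigma^2-\operatorname{Var}[X]_t=\mathbb E(X^2-[X]_t^2)+(\mathbb E[X]_t)^2$. Therefore
$$\big|\mathbb E[X]_t\big|\le\mathbb E|X|1_{|X|>t},\qquad 0\le\sigma^2-\operatorname{Var}[X]_t\le2\,\mathbb EX^21_{|X|>t}. \tag{3}$$

## 2. Sums of random signs

Let $R=\sum_e\epsilon_ed_e$ be a finite sum with fixed real weights $d_e$ and independent fair signs $\epsilon_e$. Put $V=\sum d_e^2$ and $H(x)=\mathbb P(R>x)$. Let $\varphi$ be the standard normal density and $\Psi(x)=\int_x^\infty\varphi$. With $U$ uniform on $(0,1)$ and independent of the signs, define the *quantile transform* $Z$ of $R$ by
$$\Psi(Z)=(1-U)H(R)+UH(R-).$$
The right side is uniform on $(0,1)$, so $Z$ is standard normal. Also $H(R)\le\Psi(Z)\le H(R-)$.

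The next lemma is a quantile inequality of a familiar kind (see [8]). We prove it by Cramér's tilting.

**Lemma 3.** *If $v>0$ and $\sum d_e^4\le48v$, then almost surely*
$$|R-\sqrt v\,Z|\le C\Big(1+Z^2+\frac{(V-v)^2}{v}\Big).$$

*Proof.* We first show that for any weights with $V=1$, writing $L=\sum|d_e|^3$,
$$|R|\le|Z|+2\qquad\text{and}\qquad|R-Z|\le CL(1+|Z|)^2. \tag{4}$$

*A tail estimate.* For $t\ge0$ let $M(t)=e^{t^2/2}\Psi(t)=\int_0^\infty e^{-tx}\varphi(x)\,dx$. Then $M$ decreases, while $tM(t)=\int_0^\infty e^{-x}\varphi(x/t)\,dx$ increases and is bounded. Thus $c\le(1+t)M(t)\le C$.

Let $\psi(z)=\log\mathbb Ee^{zR}=\sum\log\cosh(zd_e)$. We have $\psi(0)=\psi'(0)=0$, $\psi''\le\psi''(0)=1$ and $|\psi'''|\le L$. So for $z\ge0$, the numbers $\mu=\psi'(z)$ and $s^2=\psi''(z)$ satisfy
$$1-Lz\le s^2\le1,\qquad|\mu-z|\le Lz^2,\qquad|\psi(z)-z\mu+z^2/2|\le Lz^3 .$$

Suppose $L(1+z)\le c_1$, a small universal constant. Under the measure $e^{zR-\psi(z)}d\mathbb P$ the signs remain independent, and $R$ has mean $\mu$ and variance $s^2$. The third absolute central moments of its summands add up to at most $8L$. The function $x\mapsto e^{-zx}1_{x>0}$ has total variation at most $2$, so Berry–Esseen applied to $R-\mu$ gives
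$$H(\mu)=e^{\psi(z)-z\mu}\big(M(zs)+O(L)\big).$$
Since $M(z)\le M(zs)\le M(z)/s$, the last factor is $M(z)\big(1+O(L(1+z))\big)$. Hence
$$\log H(\psi'(z))=\log\Psi(z)+O\big(L(1+z)^3\big). \tag{5}$$

*Proof of (4).* Replacing $(\epsilon,U)$ by $(-\epsilon,1-U)$ negates both $R$ and $Z$, so we may assume $Z=u>0$. Then $H(R)<\frac12$, which forces $R\ge0$. By $\psi(z)\le z^2/2$ and Chernoff's bound,
$$e^{-(u+2)^2/2}\le\varphi(u+1)\le\Psi(u)\le H(R-)\le e^{-R^2/2}.$$
So $0\le R\le u+2$. This proves the first bound in (4). It also proves the second whenever $L(1+u)$ exceeds a fixed positive constant.

Let $A$ be a large universal constant. It remains to treat the case $L(1+u)\le\min(c_1/2,\,1/(2A))$. Put $\delta=AL(1+u)^2$, so that $\delta\le(1+u)/2$. For $t\ge0$ we have $-(\log\Psi)'(t)=\varphi(0)/M(t)\ge c(1+t)$. So if $z=u\pm\delta$ is nonnegative, then
$$|\log\Psi(z)-\log\Psi(u)|\ge cAL(1+u)^3 .$$
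For $A$ large enough, this exceeds the error term in (5).

It follows that $H(\psi'(u+\delta))<\Psi(u)\le H(R-)$, so $R\le\psi'(u+\delta)$. If $u\ge\delta$, then likewise $H(\psi'(u-\delta))>\Psi(u)\ge H(R)$, so $R>\psi'(u-\delta)$. If $u<\delta$, then $R\ge0>u-\delta$. Together with $|\psi'(z)-z|\le Lz^2$, these bounds prove (4).

*Conclusion.* Suppose $V\ge v/2$. By Cauchy–Schwarz, $\sum|d_e|^3/V\le(\sum d_e^4/V)^{1/2}\le10$. Rescaling (4) gives $|R-\sqrt VZ|\le C(1+Z^2)$. Also $|\sqrt V-\sqrt v|\le|V-v|/\sqrt v$.

Suppose instead that $V<v/2$. The bound $|R|\le\sqrt V(|Z|+2)$, which is trivial if $V=0$, gives
$$|R-\sqrt vZ|\le2\sqrt v\,(1+|Z|)\le4\,\frac{|V-v|}{\sqrt v}\,(1+|Z|).$$
In both cases the lemma follows from $2ab\le a^2+b^2$. ∎

## 3. Proof of Theorem 2

Rescale so that $\lambda=1$. Expanding the exponential in (1) gives $\mathbb E|X|^3\le\sigma^2$ and $\mathbb EX^4\le2\sigma^2$. Since $\sigma^3\le\mathbb E|X|^3$, we also have $\sigma\le1$.

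Let $N=2^J$ be the least power of two with $N\ge n^2$. For $0\le j\le J$, split $\{1,\dots,N\}$ into consecutive *blocks of level $j$*, each of length $2^j$, and put $v_j=2^j\sigma^2$. For a block $I$ of level at least $1$, the Haar vector $h_I\in\mathbb R^N$ is $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. These vectors and the constant vector $\mathbf 1$ form an orthogonal basis.

### The coupling

Start with a list of $N$ independent samples from $P$. Process the blocks of level $J$, then those of level $J-1$, and so on down to level $1$. With $x_1,\dots,x_N$ denoting the current list, a block $I$ of level $j$ is processed as follows.

1. **Choose a threshold.** Let $\tau_I$ be the largest $t\in[0,\infty]$ that does not exceed the threshold of the parent block (if there is one) and satisfies $\sum_{i\in I}[x_i]_t^4\le6v_j$. The entries themselves are not altered.
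2. **Swap.** For each $i$ in the left half of $I$, toss a fresh fair coin to decide whether to exchange $x_i$ and $x_{i+2^{j-1}}$.
3. **Read off a Gaussian.** After the swaps, put $D_I=\sum_ih_I(i)[x_i]_{\tau_I}$. Given everything before these swaps, $D_I$ is a sum of fair signs whose weights $d_e$ are the differences of the clipped entries within each pair. Let $Z_I$ be its conditional quantile transform, using a fresh uniform variable.

Since $(a-b)^4\le8(a^4+b^4)$, the weights satisfy $\sum d_e^4\le48v_j$. So Lemma 3 applies to every block, with $v=v_j$.

Let $\mathbf X=(X_1,\dots,X_N)$ be the final list. It is a permutation of the initial list, and the permutation depends only on the coins. Hence its entries are i.i.d. with law $P$, *even conditionally on all the coins*. After $I$ has been processed, entries move only within each half of $I$. Thus
$$D_I=\langle h_I,[\mathbf X]_{\tau_I}\rangle,$$
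where clipping acts coordinatewise.

Each $Z_I$ is standard normal given everything that precedes the processing of $I$. So the $Z_I$ are independent. With one more independent standard normal $Z_*$, put
$$\mathbf Y=\sigma\Big(N^{-1/2}Z_*\mathbf 1+\sum_I|I|^{-1/2}Z_Ih_I\Big).$$
Its entries are i.i.d. $N(0,\sigma^2)$, and $\langle h_I,\mathbf Y\rangle=\sqrt{v_j}\,Z_I$ for $I$ of level $j$.

### Splitting the error

Fix $k\le n$ and $y\ge J$. The coupling depends on neither. Call an event *likely* if it fails with probability at most $C^Je^{-y}$. We show that $|\Lambda_k|\le Cy$ is likely.

Let $I_j$ be the block of level $j$ containing $k$, and write $h_j,\tau_j,D_j,Z_j$ for its data. Note that $\tau_j$ is nondecreasing in $j$.

Let $a_j\in[0,1]^N$ be obtained by averaging the indicator of $\{1,\dots,k\}$ over each block of level $j$. This indicator is constant on every block that does not contain $k$. Therefore
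$$a_{j-1}-a_j=\beta_jh_j\quad\text{with }|\beta_j|\le1 .$$
Let $\ell$ be the largest $j\in\{0,\dots,J\}$ with $v_j\le y$, and put $w=a_0-a_\ell+a_J$. Then $a_0=w+\sum_{j>\ell}\beta_jh_j$, so
$$\Lambda_k=\langle w,\mathbf X-\mathbf Y\rangle+\sum_{j>\ell}\beta_j\big\langle h_j,\mathbf X-[\mathbf X]_{\tau_j}\big\rangle+\sum_{j>\ell}\beta_j\big(D_j-\sqrt{v_j}Z_j\big). \tag{6}$$

### The first term

The vector $a_0-a_\ell$ is supported on $I_\ell$, and $a_J=(k/N)\mathbf 1$. Hence $|w_i|\le2$ and $\sigma^2\|w\|^2\le2v_\ell+2k^2/N\le4y$. By (1) and $e^u\le1+u+\frac12u^2e^{|u|}$,
$$\mathbb Ee^{\pm\langle w,\mathbf X\rangle/2}\le e^{\sigma^2\|w\|^2/4}\le e^y .$$
The same bound holds for $\mathbf Y$. So it is likely that the first term is at most $8y$ in absolute value.

If $\ell=J$, the other two terms are absent. From now on assume $\ell<J$, so that $y/2<v_\ell\le y$.

### The second term

Partition $\{1,\dots,N\}$ into *shells* $S_\ell=I_\ell$ and $S_j=I_j\setminus I_{j-1}$ for $j>\ell$. For $j\ge\ell$ put $t_j=2^{(j-\ell)/8}$. Then
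$$\tfrac12yt_j^8\le v_j\le yt_j^8,\qquad\text{and so}\qquad\sum_{j\ge\ell}v_je^{-t_j/2}\le Cy. \tag{7}$$
We claim that the following two events are likely:
$$\tau_j\ge t_j\ \text{ for all }j>\ell,\qquad\qquad T:=\sum_{j\ge\ell}\sum_{i\in S_j}|X_i|1_{|X_i|>t_j}\le Cy. \tag{8}$$

For the first, fix $j>\ell$ and let $b=2v_j/y\ge t_j^4$. The variables $[X_i]_{t_j}^4$, $i\in I_j$, lie in $[0,b]$. Their sum has mean at most $2v_j$ and variance at most $2v_jb=b^2y$. By (2), it exceeds $6v_j$ with probability at most $e^{-y}$. If this happens for no $j>\ell$, then $\tau_j\ge t_j$ by downward induction on $j$.

For the second, (1) gives $\mathbb E\exp(\frac12|X|1_{|X|>t})\le1+2\sigma^2e^{-t/2}$ for $t\ge1$. By independence and (7), $\mathbb Ee^{T/2}\le e^{Cy}$. Markov's inequality completes the proof of the claim.

Now $x-[x]_\tau=\operatorname{sgn}(x)\int_0^{|x|}1_{\tau<s}\,ds$. So coordinate $i$ contributes
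$$\operatorname{sgn}(X_i)\int_0^{|X_i|}\sum_{j>\ell:\ \tau_j<s}\big(a_{j-1}(i)-a_j(i)\big)\,ds$$
to the second term of (6). Since $\tau_j$ is nondecreasing, the inner sum telescopes to a number in $[-1,1]$. The contribution is therefore at most $|X_i|$ in absolute value.

On (8), the contribution vanishes if $i\in S_p$ and $|X_i|\le t_p$. Indeed, $h_j(i)=0$ for $j<p$, and $X_i$ is not clipped at the remaining levels $j>\ell$. So on (8) the second term is at most $T\le Cy$ in absolute value.

### The third term

Condition on all the coins, and label each entry by its final position. The $X_i$ are still i.i.d. For $j>\ell$, the pairs used in processing $I_j$ now form a fixed perfect matching $\mathcal M_j$ between its two halves, $I_{j-1}$ and $S_j$. Put
$$V_j(t)=\sum_{\{i,i'\}\in\mathcal M_j}\big([X_i]_t-[X_{i'}]_t\big)^2 .$$
We show that it is likely that
$$\sum_{j>\ell}\frac{(V_j(\tau_j)-v_j)^2}{v_j}\le Cy. \tag{9}$$
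To do so, we pass from $V_j(\tau_j)$ to $V_j(t_j)$, then to $\mathbb EV_j(t_j)$, and then to $v_j$.

*(i) Changing the threshold.* Assume (8). A pair contributes differently to $V_j(\tau_j)$ and $V_j(t_j)$ only if its entry $X_i$ of larger modulus has $|X_i|>t_j$. Both contributions then lie between $0$ and $4[X_i]_{\tau_j}^2$. By Hölder's inequality and the definition of $\tau_j$,
$$|V_j(\tau_j)-V_j(t_j)|\le4\sum_{i\in I_j:\ |X_i|>t_j}[X_i]_{\tau_j}^2\le4\,T^{2/3}(6v_j)^{1/3}.$$
Squaring and dividing by $v_j$ gives at most $Cy(y/v_j)^{1/3}$. The sum over $j>\ell$ is at most $Cy$.

*(ii) Fluctuations.* Let $\xi_j=(V_j(t_j)-\mathbb EV_j(t_j))/\sqrt{v_j}$ for $j>\ell$, and fix a unit vector $\theta=(\theta_j)_{j>\ell}$. Then $\langle\theta,\xi\rangle=\sum_eW_e$, with one centered term for each pair $e\in\mathcal M_j$, $j>\ell$. The term $W_e$ depends only on the two entries of $e$. By (7) and $\mathbb EX^4\le2\sigma^2$,
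$$|W_e|\le\frac{4t_j^2}{\sqrt{v_j}}\le\frac{6\cdot2^{-(j-\ell)/4}}{\sqrt y},\qquad\mathbb EW_e^2\le\frac{16\,\theta_j^2\,\mathbb EX^4}{v_j}\le32\,\theta_j^2\,2^{-j}.$$

Say that $e\in\mathcal M_j$ has *span* $r$ if it joins $S_j$ to $S_{j-r}$. Then $1\le r\le j-\ell$, and $\mathcal M_j$ has at most $2^{j-r}$ pairs of span $r$.

Sort all the pairs into at most $2J$ classes, according to the span $r$ and the parity of $\lfloor j/r\rfloor$. Two distinct pairs of span $r$ can share an entry only if their levels differ by exactly $r$. So the pairs within a class are disjoint, and their terms $W_e$ are independent.

In a class of span $r$,
$$|W_e|\le b_r:=\frac{6\cdot2^{-r/4}}{\sqrt y},\qquad\sum\mathbb EW_e^2\le32\cdot2^{-r}\le b_r^2y .$$
By (2), the sum over the class exceeds $12\cdot2^{-r/4}\sqrt y$ with probability at most $e^{-y}$. Summing over the classes, $\langle\theta,\xi\rangle\le C\sqrt y$ except with probability $2Je^{-y}$. A union bound over a net of at most $5^J$ vectors $\theta$ shows that $\|\xi\|^2\le Cy$ is likely.

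*(iii) Bias.* We have $\mathbb EV_j(t_j)=2^j\operatorname{Var}[X]_{t_j}$. By (3) and (1), this differs from $v_j$ by at most $4v_je^{-t_j}$. Squaring, dividing by $v_j$ and summing gives at most $Cy$, by (7).

These three bounds hold for every value of the coins, so (9) is likely unconditionally. Unconditionally, the $Z_j$ are independent standard normals, so $\mathbb E\exp(\frac14\sum_jZ_j^2)\le2^{J/2}\le e^y$. Hence $\sum_jZ_j^2\le8y$ is likely. By Lemma 3, it is then likely that the third term of (6) is at most $C(J+y)\le Cy$ in absolute value.

### Conclusion

We have shown that $\mathbb P(|\Lambda_k|>Cy)\le C^Je^{-y}$ for $y\ge J$. For $0<y<J$ this is trivial once $C\ge e$. Since $2^J\le n^3$, a union bound over $k$ gives a universal $C_1$ with
$$\mathbb P\Big(\max_{k\le n}|\Lambda_k|>C_1y\Big)\le n^{C_1}e^{-y}\qquad\text{for all }y>0 .$$
Integrating, $\mathbb E\exp\big(\max_{k\le n}|\Lambda_k|/(2C_1)\big)\le1+n^{C_1}\le n^{C_1+1}$. Jensen's inequality gives Theorem 2 with $c_0=1/(2C_1(C_1+1))$. ∎

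## 4. Proof of Theorem 1

### Sufficiency in (a)

Let $0<\lambda\le\lambda(P)$. Then $\lambda\mathbb E|X|^3e^{\lambda|X|}\le\sigma^2$, using monotone convergence if $\lambda=\lambda(P)$. Since $e^u\le1+ue^u$, condition (1) holds.

As in [12], we use doubly exponential blocks. Concatenate independent couplings from Theorem 2, of lengths $n_i=2^{2^i}$ for $i\ge0$. Given $k\ge2$, let $i$ be least with $n_i\ge k$, so that $n_i\le k^2$. Then $|\Lambda_k|$ is at most the sum of the maximal errors in blocks $0,\dots,i$. By independence,
$$\mathbb Ee^{c_0\lambda|\Lambda_k|}\le n_0\cdots n_i\le n_i^2\le k^4 .$$
Thus $\mathbb P(|\Lambda_k|>z\log k)\le k^{-2}k^{6-c_0\lambda z}$. It follows that
$$\mathbb P\Big(\sup_{k\ge m}\frac{|\Lambda_k|}{\log k}>z\Big)\le m^{6-c_0\lambda z}\qquad\text{for all }m\ge2,\ z>0. \tag{10}$$
Indeed, this is trivial if the exponent is positive, and otherwise we sum over $k\ge m$ using $\sum_{k\ge2}k^{-2}<1$.

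Take $c_*=7/c_0$ and $z=c_*/\lambda$. The bound in (10) is then $1/m$, for every $P\in\mathcal P$. ∎

*Remark.* Inequality (10) contains [12, Theorem 2.4]. Take $\lambda=\lambda(P)$ and replace $z$ by $4z$. A probability is at most its sixth root, so the left side is at most $\min(1,m^{1-2c_0\lambda z/3})$. This is at most $d^{1/2-c_0\lambda z/3}$ whenever $1\le d\le m^2$. With $d=2^{2^{n_m}}$ in the notation of [12], that is below the first term of the series there, with universal constant $c_0/3$.

### Sufficiency in (b)

We clip at a level $b=o(n^{1/q})$ and apply Theorem 2 with $\lambda$ of order $(\log n)/b$. Deriving polynomial rates from an exponential inequality by truncation is a known technique; see [3, 10].

*Clipping levels.* Let $\omega(x)=\sup_{\mathcal P}\mathbb E|X|^q1_{|X|>x}$, which decreases to $0$. Choose integers $1\le i_1<i_2<\cdots$ with $s^q\omega(2^{i_s/q}/s)\le2^{-s}$. Put $b_i=2^{i/q}/s$ for $i_s\le i<i_{s+1}$. Then
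$$2^{i/q}/i\le b_i\le2^{i/q},\qquad b_i=o(2^{i/q}),\qquad2^i\omega(b_i)\le b_i^q. \tag{11}$$
Summing a geometric series inside the expectation gives, for every $P\in\mathcal P$,
$$\sum_{i_s\le i<i_{s+1}}2^i\,\mathbb P(|X|>b_i)\le2s^q\omega(2^{i_s/q}/s)\le2^{1-s}. \tag{12}$$

*One block.* Fix a large $i$, and write $n=2^i$ and $b=b_i$. Let $X'=[X]_b-\mathbb E[X]_b$, with variance $\sigma'^2$. By (3) and (11),
$$\big|\mathbb E[X]_b\big|\le b/n,\qquad0\le\sigma^2-\sigma'^2\le2b^2/n\le2n^{2/q-1}. \tag{13}$$
Put $p=\min(q,3)$, $\gamma=(p-2)/(4q)$ and $\lambda=\gamma(\log n)/b$, so that $\lambda\le i^2n^{-1/q}$. We have $|X'|\le2b$, and $e^u-1\le u^{p-2}e^u$ for $u\ge0$. Hence
$$\mathbb EX'^2\big(e^{\lambda|X'|}-1\big)\le\lambda^{p-2}n^{2\gamma}\,\mathbb E|X'|^p\le8\,i^2n^{-2\gamma}\,\mathbb E|X|^p .$$
The right side tends to $0$ uniformly over $\mathcal P$ as $i\to\infty$. By (13), $\sigma'^2\ge\sigma_-^2/2$ for large $i$. So $X'$ satisfies (1) for all $i\ge i_*$, where $i_*$ does not depend on $P$.

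Theorem 2 gives a coupling $(X'_k,Y'_k)_{k\le n}$ for the law of $X'$. Draw $X_k$ from the conditional law of $X$ given $X'=X'_k$, with fresh randomness for each $k$, and set $Y_k=(\sigma/\sigma')Y'_k$. This is a coupling for $P$. Its error has three parts.

* The partial sums of $X'_k-Y'_k$ stay within $2(\log n)/(c_0\lambda)=2b/(c_0\gamma)$ of zero, except with probability $1/n$, by Markov's inequality.
* The partial sums of $X_k-X'_k$ stay within $b$ of zero unless some $|X_k|>b$, by (13).
* The $Y_k-Y'_k$ are i.i.d. and centered, with standard deviation $\sigma-\sigma'\le2b^2/(n\sigma_-)$. By Kolmogorov's inequality their partial sums stay within $b$ of zero, except with probability $4b^2/(n\sigma_-^2)$.

Thus, with $C_q=2+2/(c_0\gamma)$, the maximal error in the block is at most $C_qb_i$, except with probability
$$\pi_i=2^{-i}+2^i\,\mathbb P(|X|>b_i)+4\sigma_-^{-2}\,2^{-i(1-2/q)}.$$
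By (12), $\sup_{\mathcal P}\sum_{i\ge l}\pi_i\to0$ as $l\to\infty$.

*Concatenation.* Use these couplings independently on the index ranges $[2^i,2^{i+1})$ for $i\ge i_*$, and any independent coupling on the earlier indices. Fix $l\ge i_*$. Except with probability $\sum_{i\ge l}\pi_i$,
$$|\Lambda_k|\le|\Lambda_{2^l-1}|+C_q\sum_{l\le i\le\log_2k}b_i\qquad\text{for all }k\ge2^l .$$
The last sum does not depend on $P$, and it is $o(k^{1/q})$ by (11). Also $\mathbb E|\Lambda_{2^l-1}|\le2^{1+l/2}\sigma_+$. By Markov's inequality, for every $\varepsilon>0$,
$$\limsup_{m\to\infty}\ \sup_{\mathcal P}\ \mathbb P\Big(\sup_{k\ge m}\frac{|\Lambda_k|}{k^{1/q}}>\varepsilon\Big)\le\sup_{\mathcal P}\sum_{i\ge l}\pi_i .$$
Now let $l\to\infty$. ∎

### Necessity in (a) and (b)

This is the Borel–Cantelli argument of [12], written out directly. Let $r_k=\log k$ in case (a) and $r_k=k^{1/q}$ in case (b). In either case there is $A\in(0,\infty)$ with
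$$\sup_{\mathcal P}\ \mathbb P\big(|\Lambda_k|>Ar_k\text{ for some }k\ge m\big)\to0 .$$
We have $X_k=\Lambda_k-\Lambda_{k-1}+Y_k$. Moreover $\mathbb P(|Y_k|>r_k)\le2e^{-r_k^2/(2\sigma_+^2)}$, which is summable. So, with $B=2A+1$, independence of the $X_k$ gives
$$1-\exp\Big(-\sum_{k\ge m}\mathbb P(|X|>Br_k)\Big)\le\mathbb P\big(|X_k|>Br_k\text{ for some }k\ge m\big)\to0$$
uniformly over $\mathcal P$.

Let $W=e^{|X|/B}$ in case (a) and $W=(|X|/B)^q$ in case (b). Then
$$\tfrac12\,\mathbb EW1_{W\ge2m}\le\mathbb E(W-m)_+\le\sum_{k\ge m}\mathbb P(W>k)=\sum_{k\ge m}\mathbb P(|X|>Br_k)\to0$$
uniformly over $\mathcal P$. So $W$ is uniformly integrable, which settles (b).

In case (a) it follows that $K=\sup_{\mathcal P}\mathbb E|X|^3e^{|X|/(2B)}$ is finite. Therefore $\lambda(P)\ge\min\{1/(2B),\ \sigma_-^2/K\}$ for all $P\in\mathcal P$. ∎
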